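\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[The K\"ahler-Ricci flow in Kodaira dimension one]{On the K\"ahler-Ricci flow on minimal models of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective manifold with semi-ample canonical bundle and Kodaira dimension one. We show that the normalized K\"ahler-Ricci flow converges to the canonical model at the Gromov-Hausdorff rate exactly $e^{-s/2}$ if all singular fibers are at finite Weil-Petersson distance, and exactly $\sqrt s\,e^{-s/2}$ otherwise. The dimension, the singular fibers and the initial metric are arbitrary. Perelman's no local collapsing theorem persists at infinite time precisely in the first case. In both cases the Ricci curvature is bounded in $L^2$ mean on every ball whose radius is at least this rate.
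\end{abstract}

\section{Introduction}

Hamilton's Ricci flow (\cite{H}) preserves the K\"ahler condition. It produces K\"ahler-Einstein metrics when the first Chern class is negative or zero (\cite{C}), and singular ones on minimal models of general type (\cite{Ts,TZh}). The analytic Minimal Model program of Song-Tian (\cite{ST1,ST2,ST3}) predicts that on any minimal model the flow converges to the canonical model as a metric space. For manifolds of general type, Guo (\cite{G}) proved this assuming a lower bound for the Ricci curvature along the flow, and B. Wang (\cite{Wa}) proved it without that assumption. In lower Kodaira dimension the flow collapses. Its diameter was bounded by Jian-Song (\cite{JS1}). After the special cases \cite{STZ,LT2}, which cover Kodaira dimension one, the convergence was established by Lee-Tosatti-Zhang (\cite{LTZ}).

These theorems identify the limit, but they give no rate and do not see the scale at which the singularities form. At a finite singular time that scale is understood: the flow is noncollapsed by Perelman's theorem (\cite{P}), and the contracted fibers have Type I diameter by Jian-Song (\cite{JS2}). At infinite time both statements can fail. In this paper we determine when they hold, and what replaces them, in Kodaira dimension one.

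Let $X$ be a projective manifold of dimension $n\ge2$ with $K_X$ semi-ample and of Kodaira dimension one. Let $f:X\to Y$ be its Iitaka fibration over a smooth curve, with fibers $X_y$. For any K\"ahler metric $\omega_0$ the flow
\begin{equation}\label{KRF}
\frac{\partial\tilde\omega}{\partial s}=-\ric(\tilde\omega)-\tilde\omega,\qquad\tilde\omega(0)=\omega_0,
\end{equation}
exists for all $s\ge0$. Its limit is the Song-Tian metric $\omega_{\can}$ on $Y$, which satisfies $\ric(\omega_{\can})=-\omega_{\can}+\omega_{WP}$ away from the critical values of $f$. A singular fiber $X_p$ is at \emph{finite distance} if $p$ is at finite distance for the Weil-Petersson form $\omega_{WP}$. Equivalently, the essential skeleton of the degeneration at $p$ is a point. For elliptic fibrations this excludes exactly the types ${}_mI_b$ and $I_b^*$ with $b\ge1$. Put
$$
\varepsilon(s)=\begin{cases}e^{-s/2}&\text{if every singular fiber is at finite distance},\\ \sqrt{1+s}\;e^{-s/2}&\text{otherwise.}\end{cases}
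$$
We write $\tilde d_s$ and $\tilde B_s$ for the distance and the balls of $\tilde\omega(s)$. Our main result is the following.

\begin{theorem}\label{thm:1}
There is a constant $C=C(X,\omega_0)$ such that for all $s\ge0$,
$$C^{-1}\varepsilon(s)\le d_{GH}\big((X,\tilde\omega(s)),(Y,\omega_{\can})\big)\le C\varepsilon(s).$$
The upper bound is realized by $f$: for all $x,x'\in X$,
$$|\tilde d_s(x,x')-d_{\can}(f(x),f(x'))|\le C\varepsilon(s).$$
In particular every fiber, singular or not, has $\tilde d_s$-diameter at most $C\varepsilon(s)$. Moreover, for all $x\in X$ and $\varepsilon(s)\le r\le1$,
$$C^{-1}r^2\le\frac{\Vol(\tilde B_s(x,r))}{\Vol(X,\tilde\omega(s))}\le Cr^2.$$
\end{theorem}

The volume of $X$ is comparable to $e^{-(n-1)s}$. So by Theorem \ref{thm:1} the flow is collapsed at all scales much larger than $e^{-s/2}$. Whether it is noncollapsed below that scale is decided by the singular fibers.

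\begin{theorem}\label{thm:2}
There is $\kappa>0$ such that
$$\Vol(\tilde B_s(x,r))\ge\kappa r^{2n}\quad\text{for all }x\in X,\ s\ge0,\ 0<r\le e^{-s/2}$$
if and only if every singular fiber is at finite distance. Otherwise, for each $s$ there is a ball of radius $e^{-s/2}$ whose volume is at most $C(1+s)^{-1/2}e^{-ns}$.
\end{theorem}

We also obtain an averaged form of the curvature assumption in \cite{G}.

\begin{theorem}\label{thm:3}
For all $x\in X$, $s\ge0$ and $r>0$,
$$\int_{\tilde B_s(x,r)}|\ric|^2\,dV\le C\Big(1+\frac{\varepsilon(s)^2}{r^2}\Big)\Vol(\tilde B_s(x,2r)).$$
Consequently the mean value of $|\ric|^2$ is uniformly bounded on all balls of radius at least $\varepsilon(s)$.
\end{theorem}

\begin{corr}\label{cor:1}
Let $s\ge1$ and $0<r\le\varepsilon(s)$. If $|Rm|\le r^{-2}$ on $\tilde B_s(x,r)\times[s-r^2,s]$, then $|\ric|(x,s)\le C\varepsilon(s)/r$.
\end{corr}

The closest earlier results are the following. On compact sets away from the singular fibers, the flow converges smoothly with bounded Ricci curvature, by Hein-Lee-Tosatti (\cite{HLT}). Near an irreducible reduced fiber with canonical singularities, fiber diameter bounds were proved by Y. Li (\cite{Li}) for Calabi-Yau metrics and by Guo-Phong-Song-Sturm (\cite[Section 11]{GPSS}) for the flow. Globally, Zhang-Zhang (\cite{ZZ}) bound the entropy below by $\log\Vol(X,\tilde\omega(s))-C$, and bound the mean of $|\ric|^2$ on $r$-balls by $C(1+r^{-2})$. Theorem \ref{thm:3} gains the factor $\varepsilon(s)^2$ in the latter estimate. The logarithmic length behind the factor $\sqrt s$ appears in the collapsing $K3$ metrics of Gross-Wilson (\cite{GW}), and in Li-Tosatti's diameter estimate for degenerating Calabi-Yau manifolds (\cite{LT1}), which we use.

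\begin{remark}
We do not prove a pointwise bound for the Ricci curvature. Our estimates stop at the scale $\varepsilon(s)$, and the curvature radius can be smaller. We also do not treat higher Kodaira dimension. The proof uses that on a curve a metric is determined by its volume form.
\end{remark}

The proof needs no local model for the flow near a singular fiber. We study the density $I$ of the evolving fiber volume form with respect to the Calabi-Yau measure. It has mean one on each fiber, and it is a heat subsolution up to the Weil-Petersson form. An upper bound for $I$ lets us propagate a lower bound for the Nash entropy from each scale to the next without loss. The entropy bound forces the heat kernel to spread evenly along the fibers, which in turn improves the bound for $I$. This loop is closed in Section 3 and sharpened in Section 4. The heat kernel estimates are Bamler's (\cite{Ba}), which were first applied to this flow in \cite{JS1}.

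In what follows, $C$ and $c$ are positive constants that depend only on $(X,\omega_0)$ unless further dependence is indicated. We write $A\asymp B$ for $cB\le A\le CB$.

\section{Preliminaries}

We work with the unnormalized flow $\omega(t)=t\,\tilde\omega(\log t)$, $t\ge1$, which solves $\partial_t\omega=-\ric(\omega)$. Set $\ell(t)=1$ if all singular fibers are at finite distance, and $\ell(t)=1+\log t$ otherwise. Thus $\sqrt{\ell(t)}=\sqrt t\,\varepsilon(\log t)$.

Riemannian metrics are normalized so that $\Delta=\tr_\omega\ddbar$ and $|\nabla h|^2=|\partial h|^2_\omega$, and we put $\Box=\partial_t-\Delta$. We write $d_t,B_t$ for the distance and balls of $\omega(t)$, and $d_t^Y,B_t^Y$ for those of $t\omega_{\can}$. Areas on $Y$ are measured by $t\omega_{\can}$. Functions on $Y$ are identified with their pull-backs.

Choose a K\"ahler form $\omega_Y$ on $Y$ and a smooth volume form $\Omega$ on $X$ with $\ddbar\log\Omega=f^*\omega_Y$. Define $u$ by $\omega^n=te^u\Omega$. Let $\Sigma\subset Y$ be a nonempty finite set containing the critical values of $f$.

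\begin{theorem}[\cite{ST4,JS1,FZ}]\label{known}
For all $t\ge1$,
$$|u|+t|\nabla u|^2+t|R|\le C,\qquad tf^*\omega_Y\le C\omega,\qquad\diam(X,d_t)\le C\sqrt t.$$
On each compact subset of $f^{-1}(Y\setminus\Sigma)$, $\omega$ is uniformly equivalent to $\omega_0+tf^*\omega_Y$.
\end{theorem}

Let $a=\int_{X_y}\omega_0^{n-1}$. By \cite{ST2}, $\omega_{\can}=\omega_Y+\ddbar\varphi_\infty$ with $\varphi_\infty$ continuous, and we normalize $\varphi_\infty$ by $na\,\omega_{\can}=e^{\varphi_\infty}f_*\Omega$. Locally we write $\omega_{\can}=H\,i\,dz\wedge d\bar z$. Fix an ample line bundle on $X$. For $y\notin\Sigma$ let $\omega_y$ be the Ricci-flat metric on $X_y$ in its class, and let $\Omega_y$ be the probability measure proportional to $\omega_y^{n-1}$. The next lemma collects known facts; we recall their derivation in the Appendix.

\begin{lemma}\label{base}
There are a smooth function $\rho>0$ on $Y\setminus\Sigma$ and a constant $c_0\in(0,1)$ with the following properties. Norms are taken with respect to $\omega_{\can}$.
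\begin{enumerate}[label=(\roman*)]
\item $\rho\asymp d_{\can}(\cdot,\Sigma)$ and $|d\rho|+\rho|\ddbar\rho|\le C$. The set $\{\rho\le c_0\}$ is a disjoint union of punctured coordinate discs centered at the points of $\Sigma$. On each of them $\rho$ is an increasing function of $|z|$, $|z|^2H\asymp\rho^2$, and points with comparable $\rho$ have comparable $|z|$.
\item $B_t^Y(y,\sigma)$ has area $\asymp\sigma^2$ for $\sigma\le\sqrt t$.
\item $0\le\omega_{WP}\le C\rho^{-2}\omega_{\can}$.
\item $\diam(X_y,\omega_y)^2\le C\ell(t)$ whenever $\sqrt t\,\rho(y)\ge1$.
\end{enumerate}
\end{lemma}

We introduce
$$r=\sqrt t\,\rho,\qquad v=u-\varphi_\infty,\qquad Q=t\,\tr_\omega f^*\omega_{\can},\qquad I=Qe^v,\qquad dm_t=\frac{\omega^n}{na}.$$
The function $v$ is uniformly bounded. For a function $\chi$ on $Y$, $|\nabla\chi|^2$ and $\Delta\chi$ equal $Q$ times the same quantities computed for $t\omega_{\can}$. Disintegrating $\Omega$ along $f$, and using $Q\,dm_t=a^{-1}tf^*\omega_{\can}\wedge\omega^{n-1}$, we get
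\begin{equation}\label{disint}
\int_Xh\,dm_t=\int_Y\Big(\int_{X_y}he^v\Omega_y\Big)t\omega_{\can},\qquad a^{-1}\omega^{n-1}|_{X_y}=I\,\Omega_y,\qquad\int_{X_y}I\,\Omega_y=1.
\end{equation}

\begin{lemma}\label{evol}
On $f^{-1}(Y\setminus\Sigma)$ we have
\begin{equation}\label{eqv}
\ddbar v=-\ric(\omega)-f^*\omega_{\can},\qquad\Box v=\frac{Q-1}{t}.
\end{equation}
Let $0\le\chi\le1$ be a time-independent function with compact support in $Y\setminus\Sigma$, and suppose that $|d\chi|^2+|\ddbar\chi|\le Cr^{-2}$ with respect to $t\omega_{\can}$. Then at points where $Q\le\Lambda$,
\begin{equation}\label{cut}
\Box\big(\chi^2(I-1)\big)\le C(\Lambda)\,r^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{eqv} follow from $\ddbar u=-\ric(\omega)-f^*\omega_Y$ and $\partial_tu=-R-1/t$. Locally $I=|\partial z|^2\,tHe^v$. The Bochner formula for the holomorphic function $z$ gives $\Box\log|\partial z|^2\le0$, and the equation of $\omega_{\can}$ gives $\Box\log H=\tr_\omega f^*\omega_{WP}-Q/t$. Hence $\Box\log I\le\tr_\omega f^*\omega_{WP}\le CQr^{-2}$, that is,
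$$\Box I\le CIQr^{-2}-|\nabla I|^2/I.$$
The last term absorbs the cross term $4\chi|\nabla\chi||\nabla I|$ at the cost of $4I|\nabla\chi|^2$. This proves \eqref{cut}.
\end{proof}

For a function $h$ on $X$ we consider its two fiber averages
$$h^\Omega(y)=\int_{X_y}h\,\Omega_y,\qquad\bar h(y)=\int_{X_y}hI\,\Omega_y.$$
Part (i) below uses a Cauchy-Schwarz argument that goes back to Demailly-Peternell-Schneider (\cite{DPS}); compare \cite{LT1}.

\begin{lemma}\label{fiber}
Let $h$ be a Lipschitz function on $X$, and let $\Theta=\tr_{\omega_y}(\omega|_{X_y})$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Theta^\Omega\le C$. If $h$ is smooth and $r(y)\ge1$, then
$$\int_{X_y}|h-h^\Omega|\,\Omega_y\le C\sqrt\ell\int_{X_y}|\nabla h|\,\Theta^{1/2}\,\Omega_y.$$
In particular the left side is at most $C\sqrt\ell$ if $h$ is $1$-Lipschitz for $d_t$.
\item If $h$ is $1$-Lipschitz for $d_t$, then $\bar h$ is $(\sup_Xe^{v/2})$-Lipschitz for $d_t^Y$ on $Y\setminus\Sigma$.
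\end{enumerate}
\end{lemma}

\begin{proof}
By approximation we may assume that $h$ is smooth.

(i) The number $\Theta^\Omega$ is a quotient of intersection numbers on $X_y$, so it is independent of $y$ and $t$. Since $\omega_y$ is Ricci-flat, it satisfies the $L^1$ Poincar\'e inequality with constant $C\diam(X_y,\omega_y)$ (\cite{Bu}). Now use Lemma \ref{base}(iv) and $|d(h|_{X_y})|^2_{\omega_y}\le\Theta|\nabla h|^2$.

(ii) Let $V$ be the lift of $\partial_z$ that is $\omega$-orthogonal to the fibers, so that $|V|^2=tH/Q$. Fiber integration commutes with $d$, and $\omega$ is closed. Hence $\partial_z\bar h=\int_{X_y}V(h)I\,\Omega_y$, and
$$|\partial_z\bar h|^2\le\int_{X_y}|V|^2I\,\Omega_y=tH\int_{X_y}e^v\,\Omega_y.\qedhere$$
\end{proof}

Let $K(x,t;\cdot,t')$ be the heat kernel with respect to $m_{t'}$, let $\nu_{x,t;t'}=K\,dm_{t'}$, and write $P_{t',t}h(x)=\int h\,d\nu_{x,t;t'}$. We normalize the pointed Nash entropy $\mathcal N_{x,t}$ according to the dimension of the base:
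$$\E(x,t,\sigma)=\mathcal N_{x,t}(\sigma^2)+(n-1)\log\sigma^2.$$
Because $t|R|\le C$, the results of Bamler take the following form.

\begin{theorem}[\cite{Ba}]\label{bamler}
Let $t\ge2$, $0<\sigma\le\sqrt{t/2}$, $t'=t-\sigma^2$ and $\E=\E(x,t,\sigma)$.
\begin{enumerate}[label=(\alph*)]
\item $\E(x,t,\theta\sigma)\ge\E+2(n-1)\log\theta$ for $0<\theta\le1$.
\item There is a point $p\in X$ such that $\nu_{x,t;t'}(B_{t'}(p,A_0\sigma))\ge\frac12$, with $A_0=A_0(n)$, and
$$K(x,t;\cdot,t')\le Ce^{-\E}\sigma^{-2}\exp\big(-d_{t'}(p,\cdot)^2/9\sigma^2\big).$$
If $t\ge4$ and $\sigma^2\le t/4$, then also $\E(x,t,\sqrt2\sigma)\ge\E(p,t',\sigma)-C$.
\item $m_t(B_t(x,\sigma))\ge ce^{\E}\sigma^2$, and $m_t(B_t(x,A\sigma))\le C(A)e^{\E}\sigma^2$ for $A\ge1$.
\item $\int_X|\nabla K|^2K^{-1}dm_{t'}\le C\sigma^{-2}$, where $K=K(x,t;\cdot,t')$.
\item Let $0\le h\le1$ solve $\Box h=0$ on $X\times[t',t]$. At time $t$ we have $|\nabla h|\le C/\sigma$. If $h(x',t)\ge b>0$ and $d_t(x,x')\le A\sigma$, then $h(x,t)\ge c(b,A)>0$.
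\end{enumerate}
\end{theorem}

In the numbering of \cite{Ba}, (a) is Proposition 5.2; (b) combines Propositions 3.12 and 3.13, Theorem 7.2 and Corollary 5.11; (c) combines Theorems 6.1 and 8.1; (d) is Proposition 5.13; and (e) is Theorem 4.1.

\section{Volumes of balls above the fiber scale}

For $\lambda\ge1$ let $\G_\lambda$ be the set of $(x,t)$ with $r(f(x),t)\ge\lambda\sqrt{\ell(t)}$. The goal of this section is the following Schwarz lemma.

\begin{prop}\label{schwarz}
There are constants $\Lambda$ and $\lambda$ such that $Q\le\Lambda$ on $\G_\lambda$.
\end{prop}

We first show that such a bound controls the entropy at all points, including those on the singular fibers. It is important that the constants in the next lemma do not depend on $\lambda$.

\begin{lemma}\label{entropy}
Suppose that $Q\le\Lambda$ on $\G_\lambda\cap\{t\le T\}$. Then for $t\le T$ and $x,x'\in X$,
\begin{equation}\label{lip}
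d_t^Y(f(x),f(x'))\le\sqrt\Lambda\,d_t(x,x')+C\lambda\sqrt{\ell(t)}.
\end{equation}
If $4\le t\le T$ and $0<\theta\le1$, then
$$\E(x,t,\sigma)\ge-C(\Lambda,\theta)\qquad\text{for }\ \theta\lambda\sqrt{\ell(t)}\le\sigma\le\sqrt{t/2}.$$
\end{lemma}

\begin{proof}
At a given time, call $y\in Y$ \emph{good} if $r(y)\ge\lambda\sqrt\ell$. The other points lie in $|\Sigma|$ balls of radius $C\lambda\sqrt\ell$, whose total area is at most $C\lambda^2\ell$. Over the good points $f$ stretches lengths by at most $\sqrt\Lambda$. This gives \eqref{lip}.

Fix $(x,t)$, and write $\ell=\ell(t)$ and $\sigma_j=2^{-j/2}\sqrt{t/2}$. The diameter bound, the estimate $m_t(X)\asymp t$ and Theorem \ref{bamler}(c) give $\E(x,t,\sigma_0)\ge-C$. We claim that there is a constant $M_0$, depending only on $(X,\omega_0)$, such that for every $M$,
\begin{equation}\label{step}
\E(x,t,\sigma_j)\ge-M,\quad\sigma_j\ge C_1(\Lambda,M)\,\lambda\sqrt\ell\quad\Longrightarrow\quad\E(x,t,\sigma_{j+1})\ge-M_0.
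\end{equation}
Granting this, fix $M\ge M_0$ with $\E(x,t,\sigma_0)\ge-M$. Induction gives $\E(x,t,\sigma_j)\ge-M$ until $\sigma_j$ drops below $C_1\lambda\sqrt\ell$. The remaining scales are covered by Theorem \ref{bamler}(a).

To prove \eqref{step}, let $\sigma=\sigma_j/2$ and $t'=t-\sigma^2$, and let $p$ be given by Theorem \ref{bamler}(b). All quantities are now taken at time $t'$. The heat kernel is at most $Ce^M\sigma^{-2}$, so the ball $B=B_{t'}(p,A_0\sigma)$ has $m_{t'}(B)\ge ce^{-M}\sigma^2$. By \eqref{lip}, $f(B)$ has area at most $C(\Lambda)\sigma^2$. The points that are not good have area at most $CC_1^{-2}\sigma^2$. So if $C_1$ is large, \eqref{disint} yields a good point $y_0$ with
$$\Omega_{y_0}(B\cap X_{y_0})\ge c(\Lambda)e^{-M}.$$

Let $h=d_{t'}(p,\cdot)$. It is at most $A_0\sigma$ on $B$, so Lemma \ref{fiber}(i) gives
$$h^\Omega(y_0)\le A_0\sigma+C(\Lambda)e^M\sqrt\ell.$$
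At any good point $I\le C\Lambda$, and the same lemma gives $|\bar h-h^\Omega|\le C\Lambda\sqrt\ell$. If $C_1$ is large, both error terms are at most $\sigma$. By Lemma \ref{fiber}(ii), it follows that $h^\Omega\le C\sigma$ at all good points of $B^Y_{t'}(y_0,\sigma)$. These points have area at least $c\sigma^2$. By Markov's inequality, $h\le2C\sigma$ on at least half of the $\Omega_y$-measure of each of their fibers. Therefore
$$m_{t'}\big(B_{t'}(p,2C\sigma)\big)\ge c\sigma^2,$$
with $c$ and $C$ independent of $M$, $\Lambda$ and $\lambda$. Theorem \ref{bamler}(c) gives $\E(p,t',\sigma)\ge-C$. Since $\sqrt2\sigma=\sigma_{j+1}$, Theorem \ref{bamler}(b) now proves \eqref{step}.
\end{proof}

\begin{lemma}\label{improve}
For every $\Lambda$ the following holds if $\lambda$ is large enough. If $Q\le\Lambda$ on $\G_\lambda\cap\{t\le T\}$, then $I\le2$ on $\G_{4\lambda}\cap\{t\le T\}$.
\end{lemma}

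\begin{proof}
Let $(x,t)\in\G_{4\lambda}$ with $t\le T$. Put $y_0=f(x)$, $r_0=r(y_0,t)$ and $\ell=\ell(t)$. Since $r_0\le C\sqrt t$, the time $t$ is large when $\lambda$ is. Let $\sigma=\delta r_0$ and $t'=t-\sigma^2$, with $\delta$ small enough that $\sigma^2\le t/2$.

Let $\chi$ be a fixed cutoff function of $\rho/\rho(y_0)$, with $\chi(y_0)=1$ and with support in $\{\frac12\le\rho/\rho(y_0)\le2\}$. For times in $[t',t]$ the preimage of this support lies in $\G_\lambda$. So \eqref{cut} and Duhamel's formula give
\begin{equation}\label{duh}
I(x,t)-1\le\int_X\chi^2(I-1)K\,dm_{t'}+C(\Lambda)\delta^2,\qquad K=K(x,t;\cdot,t').
\end{equation}

By \eqref{disint}, $I-1$ has $\Omega_y$-mean zero on each fiber. Also $\chi$ and $\varphi_\infty$ are constant on fibers. So in computing the integral in \eqref{duh} we may subtract from $Ke^u$ its fiber average. By Lemma \ref{fiber}(i), the integral is at most
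\begin{align*}
&C(\Lambda)\sqrt\ell\int_X\chi^2|\nabla(Ke^u)|\,\Theta^{1/2}dm_{t'}\\
&\qquad\le C(\Lambda)\sqrt\ell\,\Big(\int_X\frac{|\nabla(Ke^u)|^2}{K}dm_{t'}\Big)^{1/2}\Big(\sup_XK\int_X\chi^2\Theta\,dm_{t'}\Big)^{1/2}.
\end{align*}
The first integral on the right is at most $C\sigma^{-2}$, by Theorem \ref{bamler}(d) and $|\nabla u|^2\le C/t$. The second is at most $Cr_0^2$. Lemma \ref{entropy} and Theorem \ref{bamler}(b) give $\sup K\le C(\Lambda,\delta)\sigma^{-2}$. Altogether,
$$I(x,t)-1\le C(\Lambda,\delta)\frac{\sqrt\ell}{r_0}+C(\Lambda)\delta^2\le\frac{C(\Lambda,\delta)}{\lambda}+C(\Lambda)\delta^2.$$
Choose first $\delta$ and then $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schwarz}]
Suppose that $Q\le\Lambda$ on $\G_\lambda\cap\{t\le T\}$, with $\lambda$ as in Lemma \ref{improve}. We show that $Q\le C_2$ on the same set, where $C_2$ is independent of $\Lambda$ and $\lambda$.

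Where $\rho\ge c_0/8$ this follows from Theorem \ref{known}. On $\G_{4\lambda}$ it follows from Lemma \ref{improve}, since $v$ is bounded. It remains to consider $(x,t)\in\G_\lambda\setminus\G_{4\lambda}$ with $\rho(f(x))<c_0/8$. Put
$$\tau=\lambda^2\ell(t)\le t/64,\qquad\rho_1=8\sqrt{\tau/t}<c_0.$$
Let $U=\{|z|\le z_1\}$ be the disc bounded by $\{\rho=\rho_1\}$ that contains $f(x)$, and let $H_1=\rho_1^2/z_1^2$. Then $H\asymp H_1$ on $\partial U$ and at $f(x)$.

On $f^{-1}(U)\times[t-\tau,t]$, with time variable $t'$, consider
$$F=(t'-t+\tau)|\partial z|^2+|z|^2.$$
Since $\Box|\partial z|^2\le0$ and $\Box|z|^2=-|\partial z|^2$, we have $\Box F\le0$. The lateral boundary lies in $\G_{4\lambda}$, so $|\partial z|^2\le C/(tH_1)$ there. Moreover $z_1^2=64\tau/(tH_1)$. The maximum principle gives $\tau|\partial z|^2(x,t)\le C\tau/(tH_1)$. Hence $Q(x,t)\le C$, as claimed.

Now take $\Lambda=2C_2$, and take $\lambda$ as in Lemma \ref{improve} and so large that $\G_\lambda$ contains no point with $t\le4$. Suppose that $Q\ge\Lambda$ somewhere on $\G_\lambda$, and let $T$ be the first time at which this happens. A point of $\G_\lambda$ at time $T$ either has $\rho\ge c_0/8$, or is a limit of points of $\G_\lambda$ at earlier times. So $Q\le\Lambda$ on $\G_\lambda\cap\{t\le T\}$. But then $Q\le C_2$ on this set, which is a contradiction.
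\end{proof}

From now on $\Lambda$ and $\lambda$ are fixed, and constants may depend on them.

\begin{corr}\label{balls}
Let $x\in X$, $y\in Y$ and $t\ge4$.
\begin{enumerate}[label=(\roman*)]
\item $\E(x,t,\sigma)\ge-C$ for $\frac12\sqrt\ell\le\sigma\le\sqrt{t/2}$.
\item $m_t(B_t(x,\sigma))\asymp\sigma^2$ for $\sqrt\ell\le\sigma\le\sqrt t$.
\item $f^{-1}(B_t^Y(y,\sigma))$ has $d_t$-diameter at most $C\sigma$ for $\sigma\ge\sqrt\ell$.
\end{enumerate}
\end{corr}

\begin{proof}
Part (i) is Lemma \ref{entropy}. In (ii), the lower bound follows from (i) and Theorem \ref{bamler}(c), and the upper bound from \eqref{lip} and \eqref{disint}.

For (iii) we may assume that $\sigma\le\sqrt t$. Take a maximal $2\sigma$-separated subset of $f^{-1}(B_t^Y(y,\sigma))$. The $\sigma$-balls around its points are disjoint, and by \eqref{lip} they lie over $B_t^Y(y,C\sigma)$. By (ii) there are at most $C$ of them. Since $f^{-1}(B_t^Y(y,\sigma))$ is connected, its diameter is at most $C\sigma$.
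\end{proof}

\section{Estimates near the singular fibers}

In this section we fix a large time $T$ and work on $[T/2,T]$. We freeze $\ell=\ell(T)$ and $r=\sqrt T\rho$, and we measure distances and areas on $Y$ at time $T$. This changes each of them by a bounded factor. By Proposition \ref{schwarz}, $Q\le\Lambda$ on $\{r\ge2\lambda\sqrt\ell\}$ throughout $[T/2,T]$.

We begin with a weak Harnack inequality at the scale $\sqrt\ell$.

\begin{lemma}\label{harnack}
There are constants $L_0$ and $c>0$ with the following property. Let $T/2+\ell\le t\le T$ and $r(f(x))\ge L_0\sqrt\ell$. Let $g\ge0$ be a continuous function on $X$ with $g^\Omega\ge1$ on $B=B_T^Y(f(x),\sqrt\ell)$. Then $P_{t-\ell,t}\,g(x)\ge c$.
\end{lemma}

\begin{proof}
Multiplying $g$ by a function on $Y$ with values in $[0,1]$, we may assume that $g$ is supported over $B$ and that $\int g\,dm_{t-\ell}\asymp\ell$. Let $h$ be the heat solution with $h(\cdot,t-\ell)=g$. Since $|R|\le C/T$, we have $\int h\,dm\asymp\ell$ on $[t-\ell,t]$. By Corollary \ref{balls}(i) and Theorem \ref{bamler}(b), $h\le C$ on $X\times[t-\ell/2,t]$.

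Let $A$ be large, and let $L_0$ be much larger than $A$ and $\lambda$. By Lemma \ref{base}(i) there is a cutoff function $\chi$ on $Y$ that equals $1$ on $B$, is supported in $B_T^Y(f(x),A\sqrt\ell)$, and satisfies $|\Delta\chi|\le C/(A^2\ell)$. Then
$$\frac{d}{dt}\int_X\chi h\,dm=\int_X(h\Delta\chi-R\chi h)\,dm\ge-\frac C{A^2}-\frac{C\ell}T.$$
Fix $A$ large. For $T$ large we obtain $\int\chi h\,dm_t\ge c\ell$. Thus $h(x',t)\ge c$ at some point $x'$ over the support of $\chi$. Corollary \ref{balls}(iii) gives $d_t(x,x')\le C\sqrt\ell$, and we conclude by Theorem \ref{bamler}(e).
\end{proof}

\begin{prop}\label{sharp}
At time $T$ we have $I\le1+C\ell/r^2$ on $\{r\ge4\lambda\sqrt\ell\}$. Consequently, for $t\in[T/2,T]$ and $y\notin\Sigma$,
\begin{equation}\label{L1}
\int_{X_y}|I-1|\,\Omega_y\le C\min\{1,\ell/r^2\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\chi$ be a cutoff function of $r/\sqrt\ell$ that vanishes for $r\le2\lambda\sqrt\ell$ and equals $1$ for $r\ge4\lambda\sqrt\ell$. Put $G=\chi^2(I-1)$. Then $|G|\le C$ and $G^\Omega=0$.

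Let $L\ge\max\{4\lambda,L_0\}$, to be chosen below. Take a smooth function $\hat r\asymp\max\{r,L\sqrt\ell\}$ of $r$ that is constant for $r\le L\sqrt\ell$ and satisfies $|\hat r'|+\hat r|\hat r''|\le C$. Define
$$b=\frac{\ell}{\hat r^2}+\frac{\ell}{L^2\ell+t-T/2}.$$
By Lemma \ref{base}(i) and \eqref{cut}, with constants independent of $L$,
\begin{equation}\label{barrier}
|\Box b|\le\frac{Cb}{L^2\ell},\qquad\Box G\le\frac{CL^2b}{\ell}.
\end{equation}

Let $M$ be the maximum of $G/b$ on $X\times[T/2,T]$, attained at $(x,t)$. We may assume that $M>0$. If $r(f(x))\le L^2\sqrt\ell$ or $t\le T/2+\ell$, then $b(x,t)\ge cL^{-4}$ and $M\le CL^4$.

Otherwise consider $g=Mb-G$. It is nonnegative and vanishes at $(x,t)$. The first inequality in \eqref{barrier} gives $P_{t',t}b(x)\le Cb(x,t)$ for $t'\in[t-\ell,t]$. So by Duhamel's formula,
$$0=g(x,t)\ge P_{t-\ell,t}\,g(x)-C\big(ML^{-2}+L^2\big)b(x,t).$$
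At time $t-\ell$ we have $g^\Omega=Mb\ge cMb(x,t)$ on $B_T^Y(f(x),\sqrt\ell)$. Lemma \ref{harnack} therefore gives
$$cM\le C(ML^{-2}+L^2).$$
Fixing $L$ large, we get $M\le C$ in all cases. At time $T$ we have $b\le C\ell/r^2$, which proves the first assertion.

Since $I\ge0$ has mean one, $\int|I-1|\Omega_y=2\int(I-1)_+\Omega_y\le2$. So \eqref{L1} follows by applying the first assertion at each time $t$.
\end{proof}

The function $v$ is not smooth along the singular fibers, so we modify it there. Around each point of $\Sigma$ let $\{|z|=z_0\}$ be the circle $\{r=4\lambda\sqrt\ell\}$. Solve $\ddbar N=\omega_{\can}$ on $\{|z|<2z_0\}$ with zero boundary values. By \eqref{asymp} in the Appendix, the rescaled density $Tz_0^2\ell^{-1}H(z_0\,\cdot)$ is uniformly bounded in $L^p(\{|z|<2\})$ for some $p>1$, and it is uniformly bounded away from the origin. Hence $|N|\le C\ell/T$, and $z_0|\partial_zN|\le C\ell/T$ for $z_0\le|z|\le\frac32z_0$.

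Let $\chi_0$ be a cutoff function of $|z|/z_0$ that equals $1$ for $|z|\le z_0$ and vanishes for $|z|\ge\frac32z_0$. Summing over the points of $\Sigma$, put
$$w=v+\chi_0N,\qquad\eta=\omega_{\can}-\ddbar(\chi_0N).$$
The form $\eta$ vanishes on $\{r\le4\lambda\sqrt\ell\}$, and $|\eta|\le C$ with respect to $\omega_{\can}$. In particular $\varphi_\infty-\chi_0N$ is smooth on $Y$, so $w$ is smooth on $X$. We have
\begin{equation}\label{w}
\ddbar w=-\ric(\omega)-f^*\eta,\qquad|f^*\eta|_\omega\le C/T,\qquad|w-v|\le C\ell/T.
\end{equation}

\begin{prop}\label{potential}
At time $T$ we have
$$|v|\le C\,\frac{\ell\log^3T}{T},\qquad|\nabla w|\le C\,\frac{\sqrt\ell}{T}.$$
\end{prop}

\begin{proof}
We have $\Box w=\tr_\omega f^*\eta-1/t$, which we write as
\begin{equation}\label{boxw}
\Box w=\frac{e^{-w}-1}{t}+E.
\end{equation}
Then $|E|\le C/T$ everywhere, and $E=e^{-v}(I-1)/t$ outside the support of $\chi_0$. By \eqref{L1}, $|E|^\Omega\le CT^{-1}\min\{1,\ell/r^2\}$.

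We claim that for $T/2\le t-\tau<t\le T$,
\begin{equation}\label{source}
P_{t-\tau,t}|E|\le\frac CT\,\Gamma(\tau/\ell),\qquad\text{where }\ \Gamma(\xi)=\frac{\log(2+\xi)}{1+\xi}.
\end{equation}
This is clear for $\tau\le\ell$. For $\tau\ge\ell$, we combine Corollary \ref{balls}(i), Theorem \ref{bamler}(b) and \eqref{lip}. They show that on each fiber $X_y$ the heat kernel is at most
$$C\tau^{-1}\exp\big(-c\,d_T^Y(y_0,y)^2/\tau\big),$$
for some point $y_0\in Y$ independent of $y$. By Lemma \ref{base}(ii), the region $\{r\le\sqrt\tau\}$ contributes at most $CT^{-1}(\ell/\tau)\log(2+\tau/\ell)$ to $P_{t-\tau,t}|E|$. Its complement contributes at most $CT^{-1}\ell/\tau$. This proves \eqref{source}.

Let $w_1$ solve $\Box w_1=E$ with $w_1(\cdot,T/2)=0$. By \eqref{source}, $|w_1|\le\delta:=C\ell\log^2T/T$. The function $w_2=w-w_1$ satisfies
$$\frac{e^{-\delta}e^{-w_2}-1}{t}\le\Box w_2\le\frac{e^{\delta}e^{-w_2}-1}{t}.$$
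The corresponding ordinary differential equations are $\frac d{dt}(te^{w_2})=e^{\pm\delta}$. So by the maximum principle and \eqref{w}, the quantity $\mu(t)=\sup_X|e^{v}-1|$ satisfies
$$\mu(T)\le\tfrac12\mu(T/2)+C\ell(T)\log^2T/T.$$
This holds for all large $T$. Multiplying by $T$ and iterating gives $T\mu(T)\le C\ell\log^3T$, which is the first estimate.

It follows that $|w|\le C\ell\log^3T/T$ on $[T/2,T]$. For $\tau=T-t$, we write $P_{t,T}=P_{T-\tau/2,T}P_{t,T-\tau/2}$, and apply Theorem \ref{bamler}(e) to the first factor and \eqref{source} to the second. Duhamel's formula for \eqref{boxw} then gives, at time $T$,
$$|\nabla w|\le\frac{C\sup|w|}{\sqrt T}+\frac CT\int_0^{T/2}\big(\sup|w|+\Gamma(\tau/2\ell)\big)\frac{d\tau}{\sqrt\tau}\le\frac{C\sqrt\ell}{T},$$
because $\int_0^\infty\Gamma(\xi)\xi^{-1/2}d\xi<\infty$.
\end{proof}

Finally we show that the scale $\sqrt\ell$ is attained by many fibers.

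\begin{prop}\label{long}
There is a ball $B=B_T^Y(y_0,\sqrt\ell)$ with $r(y_0)\ge cT^{1/4}$ such that the points $y\in B$ with $\diam(X_y,d_T)\ge c\sqrt\ell$ have area at least $c\ell$.
\end{prop}

\begin{proof}
If all singular fibers are at finite distance, then $\ell=1$. In this case we fix any $y_0\notin\Sigma$ and use the last assertion of Theorem \ref{known}.

Suppose that $X_p$ is not at finite distance. We work over annuli $\mathcal A\Subset\mathcal A'$ around $p$ on which $\rho\asymp T^{-1/4}$. They have area $\asymp\sqrt T$, and $\log(1/|z|)\asymp\ell$ on them. Let $\phi_1,\phi_2$ be the functions of Lemma \ref{test} in the Appendix. The functions $q_i=\phi_i/\ell+C$ are bounded and nonnegative over $\mathcal A'$, and
$$2i\partial q_i\wedge\bar\partial q_i\le\ddbar q_i^2+C\ell^{-1}\omega_0.$$
By \eqref{eqv}, over $\mathcal A'$ we have
$$\omega(t)=\omega_0+(t-1)f^*\omega_{\can}+\ddbar\psi,\qquad\psi=\int_1^tv\,dt'.$$
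Proposition \ref{potential} gives $|\psi|\le C\log^5T$.

Let $\chi$ be a cutoff function of $T^{1/4}\rho$, supported in $\mathcal A'$ and equal to $1$ on $\mathcal A$. Then $\int|\Delta\chi^2|\,dm_t+\int|\nabla\chi|^2dm_t\le C$. Integrating by parts, for $t\in[T/2,T]$ we get
$$\int_X\chi^2\omega_0\wedge\omega^{n-1}\le\int_X\chi^2\omega^n+C\sup|\psi|\le C\sqrt T,$$
and therefore $\int\chi^2|\nabla q_i|^2dm_t\le C+C\sqrt T/\ell$. So the bounded function $h=\chi(q_2-q_1)$ satisfies
$$\int_X|\nabla h|^2dm_t\le C\sqrt T/\ell.$$
By Lemma \ref{test}, its $\Omega_y$-variance is at least $c$ for every $y\in\mathcal A$.

Let $0<\delta<1$ and $t_0=T-\delta^2\ell$. The function $k=P_{t_0,t}h-h$ satisfies $\Box k=\Delta h$. Hence
$$\frac d{dt}\int_Xk^2dm_t\le\frac12\int_X|\nabla h|^2dm_t+\frac CT\int_Xk^2dm_t,\qquad\text{so}\qquad\int_Xk^2dm_T\le C\delta^2\sqrt T.$$
By Theorem \ref{bamler}(e), $P_{t_0,T}h$ is Lipschitz with constant $C/(\delta\sqrt\ell)$. So its oscillation is at most $C\delta$ on any fiber of diameter less than $\delta^2\sqrt\ell$. If $\delta$ is small, then $\int k^2\Omega_y\ge c$ on every such fiber over $\mathcal A$. These fibers thus lie over a set of area at most $C\delta^2\sqrt T$.

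We fix $\delta$ so that this is at most half of the area of $\mathcal A$. Covering $\mathcal A$ by $C\sqrt T/\ell$ balls of radius $\sqrt\ell$ centered in $\mathcal A$, we find the required ball.
\end{proof}

\section{Proof of Theorems}

On bounded time intervals all the estimates follow from compactness. So we work at a large time $T=e^s$, with the notation of Section 4. Recall that $d_T=\sqrt T\tilde d_s$ and $\sqrt\ell=\sqrt T\varepsilon(s)$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The volume estimate is Corollary \ref{balls}(ii). By Corollary \ref{balls}(iii), every fiber has diameter at most $C\sqrt\ell$. By Proposition \ref{potential}, $|v|\le CT^{-1/2}$.

Let $x,x'$ lie over $y,y'\notin\Sigma$, and let $h=d_T(x,\cdot)$. Then $\bar h(y)\le C\sqrt\ell$ and $h(x')\le\bar h(y')+C\sqrt\ell$. Lemma \ref{fiber}(ii) gives
$$d_T(x,x')\le(1+CT^{-1/2})\,d_T^Y(y,y')+C\sqrt\ell\le d_T^Y(y,y')+C\sqrt\ell.$$
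By continuity this holds for all $x,x'\in X$.

For the reverse inequality, let $\gamma$ be a minimizing geodesic from $x$ to $x'$. Over $\{r\ge4\lambda\sqrt\ell\}$, Proposition \ref{sharp} shows that $f$ stretches lengths by at most
$$\sqrt Q\le1+C\ell/r^2+CT^{-1/2}.$$
For $j\ge0$, the set $\{r\le2^{j+1}\sqrt\ell\}$ lies in $|\Sigma|$ balls of radius $C2^j\sqrt\ell$. By Corollary \ref{balls}(iii) and minimality, the part of $\gamma$ over this set has length at most $C2^j\sqrt\ell$. So the part of $f\circ\gamma$ in $\{r\ge4\lambda\sqrt\ell\}$ has length at most
$$(1+CT^{-1/2})\,d_T(x,x')+C\sum_{j\ge0}4^{-j}\,2^j\sqrt\ell\le d_T(x,x')+C\sqrt\ell.$$
The rest of $Y$ consists of $|\Sigma|$ discs of diameter at most $C\sqrt\ell$. Hence $d_T^Y(y,y')\le d_T(x,x')+C\sqrt\ell$. This proves the distance estimate, and with it the upper bound for $d_{GH}$.

For the lower bound we count separated points. Let $B$ be the ball in Proposition \ref{long}, and let $\delta>0$ be small. By Lemma \ref{base}(ii), $B$ contains $c\delta^{-2}$ points that are $\delta\sqrt\ell$-separated and whose fibers have diameter at least $c\sqrt\ell$. Each of these fibers is connected, so it contains $c\delta^{-1}$ points that are $\delta\sqrt\ell$-separated. Since $Q\le\Lambda$ over a large neighborhood of $B$, points in different fibers are at distance at least $c\delta\sqrt\ell$.

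Thus $(X,d_T)$ contains a $c\delta\sqrt\ell$-separated set with at least $c\delta^{-3}$ points. Its diameter is at most $C\sqrt\ell$, by Corollary \ref{balls}(iii). If the Gromov-Hausdorff distance to $(Y,d_T^Y)$ were less than $c\delta\sqrt\ell/4$, then $Y$ would contain such a set too, with half the separation. By Lemma \ref{base}(ii), any such subset of $Y$ has at most $C\delta^{-2}$ points. For a fixed small $\delta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If all singular fibers are at finite distance, then $\E(x,T,1)\ge-C$ for all $x$, by Corollary \ref{balls}(i). Parts (a) and (c) of Theorem \ref{bamler} give $m_T(B_T(x,\sigma))\ge c\sigma^{2n}$ for all $\sigma\le1$. Rescaling gives the noncollapsing estimate.

Otherwise, Proposition \ref{long} provides a connected fiber $X_y$ of diameter at least $c\sqrt\ell$ with $r(y)\ge cT^{1/4}$. It contains the centers of $c\sqrt\ell$ disjoint unit balls. Since $Q\le\Lambda$ near this fiber, all of these balls lie over $B_T^Y(y,\sqrt\Lambda)$, whose preimage has volume at most $C$. So one of them has volume at most $C\ell^{-1/2}$. This is the last assertion, and it rules out a uniform $\kappa$.
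\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \eqref{w} and Theorem \ref{known}, $|\Delta w|\le C/T$. Let $\chi$ be a Lipschitz cutoff function that equals $1$ on $B_T(x,\sigma)$, is supported in $B_T(x,2\sigma)$, and has $|\nabla\chi|\le C/\sigma$. We have
$$n(n-1)(\ddbar w)^2\wedge\omega^{n-2}=\big((\Delta w)^2-|\ddbar w|^2\big)\omega^n.$$
Multiplying by $\chi^2$ and applying Stokes' theorem gives
$$\int_X\chi^2|\ddbar w|^2dm_T\le\int_X\chi^2(\Delta w)^2dm_T+C\int_X\chi|\nabla\chi||\nabla w||\ddbar w|\,dm_T.$$
By Cauchy-Schwarz, Proposition \ref{potential} and \eqref{w},
$$\int_{B_T(x,\sigma)}|\ric|^2dm_T\le\frac C{T^2}\Big(1+\frac{\ell}{\sigma^2}\Big)m_T(B_T(x,2\sigma)).$$
Rescaling gives the stated inequality. For $\sigma\ge\sqrt\ell$ the volumes of $B_T(x,\sigma)$ and $B_T(x,2\sigma)$ are comparable, by Corollary \ref{balls}(ii). This gives the bound for the mean value.
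\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
On the given parabolic cylinder the metrics are uniformly equivalent, volumes of small balls are doubling, and $(\partial_s-\Delta)|\ric|\le Cr^{-2}|\ric|$ in the weak sense. By Theorem \ref{thm:3}, the mean of $|\ric|^2$ over a smaller concentric cylinder is at most $C\varepsilon(s)^2/r^2$. We conclude by the parabolic mean value inequality, whose constant does not depend on a lower volume bound (\cite{SC}).
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Here we derive the facts about the degeneration at a point $p\in\Sigma$ that were used above. Let $z$ be a coordinate centered at $p$. Let $\pi:X'\to X$ be a composition of blow-ups over $X_p$ such that the fiber $\sum b_iE_i$ has simple normal crossing support, and write $K_{X'}=\pi^*K_X+\sum a_iE_i$. Set
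$$\beta=\min_i\frac{a_i+1}{b_i}\in(0,1].$$
Let $d+1$ be the largest number of components that attain this minimum and have a common point. Then $d$ is the dimension of the essential skeleton.

We use the following form of \cite[Theorem A]{BJ}. First,
\begin{equation}\label{asymp}
H\asymp|z|^{2\beta-2}\big(\log(1/|z|)\big)^d.
\end{equation}
Second, let $\sigma_i$ be the defining section of $E_i$, with a smooth Hermitian norm $|\sigma_i|\le1$. As $z\to0$, the joint law of the functions $\log|\sigma_i|/\log|z|$ under $\Omega_y$ converges to a measure with positive Lebesgue density on each $d$-dimensional face of the essential skeleton.

A multiple of $K_X$ is trivial over a small disc around $p$. After a finite \'etale cover of the total space over this disc and a Stein factorization, we may therefore assume that the smooth fibers have trivial canonical bundle. The condition $d=0$ is equivalent to finite Weil-Petersson distance (\cite{W,To,Ta}). We use the diameter estimates
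\begin{equation}\label{LT}
\diam(X_y,\omega_y)^2\le C\ \text{ if }d=0,\qquad\diam(X_y,\omega_y)^2\le C\log(1/|z|)\ \text{ if }d\ge1.
\end{equation}
For the first see \cite{RZ,Ta}, and for the second \cite{LT1}.

\begin{proof}[Proof of Lemma \ref{base}]
Near $p$ put $\rho=|z|^\beta(\log(1/|z|))^{d/2}$, and extend it to a smooth positive function on $Y\setminus\Sigma$. By \eqref{asymp}, $|z|^2H\asymp\rho^2$. So on each dyadic annulus $\omega_{\can}$ is uniformly equivalent to a flat metric of size $\rho$, and the disc of radius $|z|$ has diameter $\asymp\rho$ and area $\asymp\rho^2$ with respect to $\omega_{\can}$. This gives (i) and (ii).

The form $\omega_{WP}$ is bounded by a multiple of the pull-back of the Hodge metric under the period map. By the Schwarz lemma of Griffiths-Schmid (\cite{GS}), it is therefore bounded by a multiple of the Poincar\'e metric of the punctured disc. In particular $\omega_{WP}\le C|z|^{-2}i\,dz\wedge d\bar z$, which gives (iii).

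If $\sqrt t\,\rho\ge1$, then $\log(1/|z|)\le C(1+\log t)$. So (iv) follows from \eqref{LT}.
\end{proof}

\begin{lemma}\label{test}
If $d\ge1$, there are smooth functions $\phi_1,\phi_2$ on $X\setminus X_p$ with $\omega_0+\ddbar\phi_i\ge0$ and the following properties for small $|z|$. We have $-C\log(1/|z|)\le\phi_i\le0$, and the $\Omega_y$-variance of $\phi_2-\phi_1$ is at least $c\log^2|z|$.
\end{lemma}

\begin{proof}
Choose small weights $\epsilon_i>0$ and Hermitian norms for the $\pi$-exceptional components such that, with $\phi_1=\sum\epsilon_i\log|\sigma_i|^2$, the form $\pi^*\omega_0+\ddbar\phi_1$ extends to a K\"ahler form on $X'$. Let $E_0$ be a vertex of a $d$-dimensional face of the essential skeleton, and put $\phi_2=\phi_1+\epsilon\log|\sigma_0|^2$. For small $\epsilon>0$ we still have $\omega_0+\ddbar\phi_2\ge0$.

The bounds for $\phi_i$ follow from $c|z|\le|\sigma_j|\le1$ for all $j$. Since $d\ge1$, the limit law of $\log|\sigma_0|/\log|z|$ is not a point mass. This gives the lower bound for the variance.
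\end{proof}

\end{document}
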